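\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\mathrm{TV}}

\title{Uniform lower bounds for Glauber dynamics on proper colorings\\ and other non-monotone spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove lower bounds on the mixing time of Glauber dynamics that require neither bounded degree nor monotonicity. For every graph with $n$ vertices and maximum degree $\Delta$, and every $q\geq\Delta+2$, the Metropolis dynamics on proper $q$-colorings needs $(\frac14-o(1))n\log n$ steps to mix in total variation. The heat-bath dynamics needs $(\frac{\varepsilon}{2}-o(1))n\log n$ steps if $q\geq(1+\varepsilon)\Delta$ and $0<\varepsilon\leq1$. This confirms a prediction of Ding and Peres in these ranges. In relative entropy, we obtain the optimal constant $\frac12$ for colorings and zero-field Potts models on all graphs and for all parameters. In the $\ell^2$ and $\ell^\infty$ distances, we show that independent uniform spins are exactly the fastest system without hard constraints.
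\end{abstract}

\section{Introduction}

An upper bound of order $n\log n$ for a Glauber dynamics on $n$ sites is usually called optimal. Hayes and Sinclair \cite{HS} justified this for graphs of bounded degree, with a constant that tends to zero as the degree grows. Ding and Peres \cite{DP} removed the dependence on the degree for the ferromagnetic Ising model. They predicted analogous bounds for proper colorings and for the Potts model, where the monotonicity used in their proof is not available. We give a method that replaces monotonicity by an average over the starting state. For colorings, it gives constants that depend neither on the degree nor on the number of colors.

Let $G=(V,E)$ be a graph with $n$ vertices, maximum degree $\Delta$ and adjacency matrix $A$. Let $\rho\leq\Delta$ be the largest eigenvalue of $A$, and let $Q$ be a set of $q\geq2$ colors. There are two standard Glauber dynamics for the uniform measure on proper colorings. Both begin a step by choosing a uniform vertex $v$. The \emph{Metropolis dynamics} proposes a uniform color and assigns it to $v$ if no neighbor of $v$ has that color. The \emph{heat-bath dynamics} assigns to $v$ a uniform color among those that no neighbor has. Let $\tmix$ be the first time at which the total variation distance to stationarity is at most $\frac14$ from every starting state, and set
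$$L_n=(n-1)\log\frac{n}{44\log n}=(1-o(1))\,n\log n .$$

\begin{theorem}\label{colorings}
Let $G$ be a $q$-colorable graph with $n\geq4$ vertices.
\begin{enumerate}
\item[(a)] The Metropolis dynamics satisfies $\tmix\geq\frac{q}{2(q+\rho)}L_n$. In particular, if $q\geq\Delta$, then
$$\tmix\geq\tfrac14L_n .$$
\item[(b)] If $q>\Delta$, then the heat-bath dynamics satisfies
$$\tmix\geq\frac{q-\Delta}{2\max\{q-\Delta,\rho\}}\,L_n .$$
In particular, $\tmix\geq\frac{\varepsilon}{2}L_n$ if $q\geq(1+\varepsilon)\Delta$ and $0<\varepsilon\leq1$.
\item[(c)] If $q\geq\Delta+\rho$, then both dynamics satisfy $\tmix\geq\frac12L_n$.
\end{enumerate}
\end{theorem}

The constant $\frac14$ is the one in the main theorem of \cite{DP}. The constant $\frac12$ is attained by the graph with no edges.

To state the general results, let $V$ be a set of $n\geq2$ sites and let $\pi$ be a probability measure on $Q^V$ with support $\Omega$. Write $x^{v,c}$ for the configuration $x$ with its spin at $v$ replaced by $c$. By a \emph{Glauber dynamics} for $\pi$ we mean a Markov chain on $Q^V$ of the form
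$$P=\frac1n\sum_{v\in V}P_v,\qquad P_vf(x)=\sum_{c\in Q}\kappa_v(x,c)f(x^{v,c}),$$
where each $\kappa_v(x,\cdot)$ is a probability measure on $Q$, and each $P_v$ is reversible with respect to $\pi$ and positive semidefinite on $L^2(\pi)$. Heat-bath updates qualify because they are orthogonal projections, and so does the lazy version of any reversible update. The chain never leaves $\Omega$, and mixing times refer to starting states in $\Omega$.

Two parameters enter the bounds. With $\pi_v$ the marginal of $\pi$ at $v$, let
$$\sigma=\sum_{v\in V}\Big(1-\sum_{c\in Q}\pi_v(c)^2\Big),$$
which is the expected Hamming distance between two independent samples from $\pi$. The \emph{influence matrix} $R$ has entries
$$R_{uv}=\max\big\{\|\kappa_u(x,\cdot)-\kappa_u(y,\cdot)\|_{\TV}:\ x,y\in Q^V\text{ agree outside }v\big\},$$
where $u=v$ is allowed. Let $\|R\|$ be its Euclidean operator norm. We do not assume that $\|R\|<1$.

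\begin{theorem}\label{general}
Every Glauber dynamics with $\sigma\geq2$ satisfies
$$\tmix\geq\frac{n-1}{2K}\log\frac{\sigma}{22\log\sigma},\qquad\text{where }K=\max\{1,\|R\|\}.$$
\end{theorem}

In relative entropy, no assumption on the interactions is needed. Let $\tent$ be the first time at which the relative entropy with respect to $\pi$ is at most $\frac18$ from every starting state. Let $D$ be the diameter of $\Omega$ in the Hamming distance.

\begin{theorem}\label{entropy}
The following hold for every Glauber dynamics.
\begin{enumerate}
\item[(a)] If $\sigma\geq2$, then $\displaystyle \tent\geq\frac{n-1}{2}\log\frac{\sigma}{10\log\sigma}$.
\item[(b)] If $D\geq2$, then $\displaystyle \tent\geq\frac{n-1}{3}\log\frac{D}{11+60\log D}$.
\end{enumerate}
\end{theorem}

If $\pi$ is invariant under permutations of the spin values, then $\sigma=n(1-1/q)$. Part (a) then gives $\tent\geq(\frac12-o(1))n\log n$. This covers colorings with any number of colors, and zero-field Ising and Potts models with couplings of any size and sign. Part (b) gives $\tent\geq(\frac13-o(1))n\log n$ for every system without hard constraints.

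For the stronger distances
$$d_2(t)=\max_{x\in\Omega}\Big\|\frac{P^t(x,\cdot)}{\pi}-1\Big\|_{L^2(\pi)}\quad\text{and}\quad d_\infty(t)=\max_{x,y\in\Omega}\Big|\frac{P^t(x,y)}{\pi(y)}-1\Big|,$$
there is an exact comparison with independent spins.

\begin{theorem}\label{exact}
If $\Omega=Q^V$, then for every Glauber dynamics and every $t\geq1$,
$$d_\infty(t)\geq\sum_{k=1}^n\binom nk(q-1)^k\Big(1-\frac kn\Big)^t\quad\text{and}\quad d_2(t)^2=d_\infty(2t).$$
The inequality is an equality for the heat-bath dynamics of the uniform measure on $Q^V$.
\end{theorem}

\begin{remark}
The prediction in \cite{DP} concerns the heat-bath dynamics in total variation, with no restriction on the parameters. We do not prove it in that generality. For colorings, our total variation constant degenerates if $q-\Delta=o(\rho)$ in the heat-bath case and if $q=o(\rho)$ in the Metropolis case, and we give no heat-bath bound for $q\leq\Delta$. For the Potts model, it degenerates as the norm of the coupling matrix grows. In these regimes we prove the uniform bound only in relative entropy.
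\end{remark}

\subsection{Literature and organization of the paper}

Dyer, Goldberg and Jerrum \cite{DGJ1} proved a lower bound of order $n\log n$ for colorings of a path. The general bound of Hayes and Sinclair \cite{HS} has order $n\log n/(\Delta\log^2\Delta)$. They also constructed systems of unbounded degree that mix in $O(n)$ steps, so some hypothesis is necessary. For the ferromagnetic Ising model, Ding and Peres \cite{DP} proved the bound $(\frac14+o(1))n\log n$, and improved the constant to $\frac12$ in an appendix. Nestoridi \cite{N} extended the uniform bound to monotone systems, by way of the sites that have not been updated.

In the other direction, Jerrum \cite{J} proved that the Metropolis dynamics for colorings mixes in $O(n\log n)$ steps when $q\geq(2+\varepsilon)\Delta$. Jain, Mizgerd and Vigoda \cite{JMV} proved the same for $q\geq(1+\varepsilon)\Delta$, on graphs of girth at least $7$ and sufficiently large degree. In both results the constant depends only on $\varepsilon$. Theorem \ref{colorings} shows that both have the correct order, uniformly in $\Delta$.

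Our proofs combine several known tools. The use of Jensen's inequality for the autocorrelation of one spin comes from Lemma 3.5 of \cite{HS}. The control of stationary variances through the spectral gap follows \cite{DP}. Variance bounds along the dynamics appear for contracting chains in \cite{LLP} and \cite{DP}. The influence matrix is due to Dobrushin, and its operator norm was used for upper bounds in \cite{H} and \cite{DGJ2}. The concentration argument in Section \ref{sec:entropy} is that of Aida and Stroock \cite{AS}. The difference from \cite{HS} is that we do not make distant sites independent. We sum the autocorrelations over all sites, choose the starting state by averaging, and allow the variance to grow exponentially in time.

Section \ref{sec:prelim} collects the basic estimates. Sections \ref{sec:colorings} and \ref{sec:examples} apply Theorem \ref{general} to colorings and to other models. Theorems \ref{general}, \ref{entropy} and \ref{exact} are proved in Sections \ref{sec:general}, \ref{sec:entropy} and \ref{sec:exact}.

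\section{Preliminaries}\label{sec:prelim}

\subsection{Mixing times and the spectral gap}

Let $(X_t)$ be the chain, and let $d(t)=\max_{x\in\Omega}\|P^t(x,\cdot)-\pi\|_{\TV}$. For a probability measure $\mu$ on $\Omega$, let $\KL(\mu\,|\,\pi)=\sum_y\mu(y)\log\frac{\mu(y)}{\pi(y)}$. Thus
$$\tmix=\min\{t:d(t)\leq\tfrac14\},\qquad \tent=\min\Big\{t:\max_{x\in\Omega}\KL(P^t(x,\cdot)\,|\,\pi)\leq\tfrac18\Big\},$$
with $\min\emptyset=\infty$. Pinsker's inequality gives $d(\tent)\leq\frac14$ when $\tent$ is finite. We assume throughout that $|\Omega|\geq2$, which is equivalent to $\sigma>0$. Then $d(0)\geq\frac12$, so both mixing times are at least $1$.

The operator $P$ is self-adjoint on $L^2(\pi)$, with eigenvalues $1=\lambda_1\geq\lambda_2\geq\dots\geq0$. Define
$$\Gamma f(x)=\sum_yP(x,y)\big(f(y)-f(x)\big)^2,\qquad \mathcal E(f)=\tfrac12\pi(\Gamma f)=\langle f,(I-P)f\rangle_\pi .$$
The following lemma is standard.

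\begin{lemma}\label{gap}
If $d(T)\leq\frac14$, then $\Var_\pi(f)\leq2T\,\mathcal E(f)$ for every $f$.
\end{lemma}

\begin{proof}
Let $g$ be an eigenfunction for $\lambda_2$ with $\pi(g)=0$, and let $x$ maximize $|g|$ on $\Omega$. Then
$$\lambda_2^T|g(x)|=|P^Tg(x)-\pi(g)|\leq2d(T)|g(x)| .$$
Hence $\lambda_2\leq2^{-1/T}\leq1-\frac1{2T}$. The claim follows from $(1-\lambda_2)\Var_\pi(f)\leq\mathcal E(f)$.
\end{proof}

\subsection{Oscillations and the influence matrix}

For $f:Q^V\to\mathbb R$, let $\delta_v(f)$ be the maximum of $|f(x)-f(y)|$ over all $x,y\in Q^V$ that agree outside $v$. Let $\delta(f)=(\delta_v(f))_{v\in V}$, and write $|\cdot|$ for the Euclidean norm. Since a step changes only the chosen site,
\begin{equation}\label{gamma}
\Gamma f(x)\leq\frac1n|\delta(f)|^2\quad\text{for every }x.
\end{equation}

\begin{lemma}\label{variance}
Let $K=\max\{1,\|R\|\}$. For every starting state $x$, every $f$ and every $t$,
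$$\Var_x\big(f(X_t)\big)\leq\frac tn\Big(1+\frac{K-1}{n}\Big)^{2t}|\delta(f)|^2 .$$
\end{lemma}

\begin{proof}
If $y$ and $z$ agree outside $v$, then
$$P_uf(y)-P_uf(z)=\sum_c\kappa_u(y,c)\big(f(y^{u,c})-f(z^{u,c})\big)+\sum_c\big(\kappa_u(y,c)-\kappa_u(z,c)\big)f(z^{u,c}).$$
The first sum vanishes if $u=v$, and otherwise has absolute value at most $\delta_v(f)$. The second has absolute value at most $R_{uv}\delta_u(f)$. Averaging over $u$ gives
$$\delta_v(Pf)\leq\Big(1-\frac1n\Big)\delta_v(f)+\frac1n\sum_uR_{uv}\delta_u(f).$$
Taking Euclidean norms and iterating, we get
\begin{equation}\label{growth}
|\delta(P^sf)|\leq\Big(1+\frac{K-1}{n}\Big)^s|\delta(f)| .
\end{equation}
The process $M_s=P^{t-s}f(X_s)$, for $0\leq s\leq t$, is a martingale that starts at a constant and ends at $f(X_t)$. Given the past up to time $s$, the variance of $M_{s+1}$ is at most its mean squared distance from $P^{t-s-1}f(X_s)$, which is $\Gamma(P^{t-s-1}f)(X_s)$. By orthogonality of the increments and \eqref{gamma},
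$$\Var_x\big(f(X_t)\big)\leq\frac1n\sum_{s=0}^{t-1}|\delta(P^sf)|^2 .$$
Now apply \eqref{growth} and use $K\geq1$.
\end{proof}

\section{Proper colorings}\label{sec:colorings}

Let $\pi$ be uniform on the proper $q$-colorings of $G$. For any $x\in Q^V$, proper or not, let $S_u(x)$ be the set of colors that do not appear on the neighbors of $u$. Then $|S_u(x)|\geq q-\Delta$. The Metropolis dynamics is defined on all of $Q^V$ by
$$\kappa_u(x,c)=\frac1q\mathbf 1\{c\in S_u(x)\}+\Big(1-\frac{|S_u(x)|}{q}\Big)\mathbf 1\{c=x(u)\}.$$
When $q>\Delta$, the heat-bath dynamics is defined on all of $Q^V$ by taking $\kappa_u(x,\cdot)$ uniform on $S_u(x)$.

Fix a proper coloring $x$, and let $U$ be the averaging operator on $\{x^{u,c}:c\in S_u(x)\}$. On this set the heat-bath update at $u$ equals $U$, and the Metropolis update is a convex combination of $U$ and the identity. Both updates are therefore reversible and positive semidefinite.

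\begin{proof}[Proof of Theorem \ref{colorings}]
Every marginal of $\pi$ is uniform, so $\sigma=n(1-1/q)$ lies between $n/2$ and $n$. We may assume that $L_n>0$. Theorem \ref{general} gives $\tmix\geq L_n/(2K)$, and it remains to bound $R$.

Let $x$ and $y$ agree outside $v$, with $x(v)=a$ and $y(v)=b\neq a$. If $u$ is neither $v$ nor a neighbor of $v$, then $\kappa_u(x,\cdot)=\kappa_u(y,\cdot)$. If $u$ is a neighbor of $v$, let $S$ be the set of colors that do not appear on the other neighbors of $u$. Then
$$S_u(x)=S\setminus\{a\}\quad\text{and}\quad S_u(y)=S\setminus\{b\}.$$
We will use the fact that the operator norm of a nonnegative matrix is nondecreasing in its entries.

\begin{enumerate}
\item[(a)] Let $u$ be a neighbor of $v$. If $a,b\in S$, then $\kappa_u(y,\cdot)$ is obtained from $\kappa_u(x,\cdot)$ by moving mass $1/q$ from $b$ to $a$. If exactly one of $a,b$ is in $S$, then mass $1/q$ is moved between that color and $x(u)$. If neither is in $S$, the two measures agree. Thus $R_{uv}\leq1/q$.

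At $v$ itself we have $S_v(x)=S_v(y)$, so the two updates differ only when the proposal is rejected. Thus $R_{vv}\leq\min\{1,\Delta/q\}$, and
\begin{equation}\label{metropolis}
\|R\|\leq\min\Big\{1,\frac\Delta q\Big\}+\frac\rho q .
\end{equation}
In particular, $K\leq1+\rho/q$.

\item[(b)] Here $R_{vv}=0$. For a neighbor $u$ of $v$, the total variation distance between the uniform measures on $S\setminus\{a\}$ and $S\setminus\{b\}$ is $1/(|S|-1)$ if $a,b\in S$. It is $1/|S|$ if exactly one of $a,b$ is in $S$, and zero otherwise. Both sets have at least $q-\Delta$ elements, so in every case the distance is at most $1/(q-\Delta)$. Therefore
\begin{equation}\label{heatbath}
\|R\|\leq\frac{\rho}{q-\Delta}.
\end{equation}

\item[(c)] If $q\geq\Delta+\rho$, then $q>\Delta$ and the right-hand sides of \eqref{metropolis} and \eqref{heatbath} are at most $1$. So $K=1$ for both dynamics. \qedhere
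\end{enumerate}
\end{proof}

\paragraph{The graph with no edges.}
Here the two dynamics coincide. The equality case of Theorem \ref{exact} gives
$$4d(t)^2\leq d_2(t)^2\leq\big(1+(q-1)e^{-2t/n}\big)^n-1,$$
so $\tmix\leq\lceil\frac n2\log(nq)+n\rceil$. Relative entropy is at most $d_2(t)^2$, so $\tent\leq\lceil\frac n2\log(nq)+2n\rceil$. Taking $q$ fixed shows that the constant $\frac12$ cannot be improved in Theorem \ref{colorings}(c) or in Theorem \ref{entropy}(a).

\paragraph{Trees.}
A tree has $\rho\leq2\sqrt\Delta$. On trees, the Metropolis bound $\frac14L_n$ therefore holds as soon as $q\geq2\sqrt\Delta$. Both dynamics need $\frac12L_n$ steps as soon as $q\geq\Delta+2\sqrt\Delta$.

\section{Potts and hard-core models}\label{sec:examples}

Both examples in this section use heat-bath updates.

\paragraph{Potts models with couplings of either sign.}
Let $J$ be a real symmetric matrix with zero diagonal, and let
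$$\pi(x)\propto\exp\Big(\sum_{\{u,v\}}J_{uv}\mathbf 1\{x(u)=x(v)\}\Big).$$
Changing the spin at $v$ tilts the conditional law at $u$ by $e^g$, for a function $g$ with $|g|\leq|J_{uv}|$. Along the tilts $e^{sg}$, $0\leq s\leq1$, the derivative of the probability of a set $B$ is $\operatorname{Cov}(\mathbf 1_B,g)$, which has absolute value at most $|J_{uv}|/2$. Hence $R_{uv}\leq|J_{uv}|/2$. If $\beta$ is the operator norm of the matrix $(|J_{uv}|)$ and $n\geq4$, then Theorem \ref{general} gives
$$\tmix\geq\frac{L_n}{\max\{2,\beta\}},$$
for every $q$ and with no condition on the degrees.

\paragraph{The hard-core model.}
Let $\Delta\geq1$, and give each independent set $I$ of $G$ a weight $\lambda^{|I|}$, where $\lambda=\alpha/\Delta$ and $\alpha>0$ is fixed. An updated vertex becomes occupied with probability $\lambda/(1+\lambda)$ if it has no occupied neighbor, and is left empty otherwise. This rule makes sense on all of $\{0,1\}^V$. It gives $R\leq\lambda A$ entrywise, so $\|R\|\leq\alpha$.

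Conditionally on any other spins, a vertex is empty with probability at least $1/(1+\lambda)$. It follows that each vertex is occupied with probability at least $\lambda(1+\lambda)^{-\Delta-1}$, and
$$\sigma\geq2n\lambda(1+\lambda)^{-\Delta-2}\geq2\alpha e^{-3\alpha}\,\frac n\Delta .$$
As $n/\Delta\to\infty$, Theorem \ref{general} gives
$$\tmix\geq\frac{1-o(1)}{2\max\{1,\alpha\}}\,n\log\frac n\Delta .$$

\section{The proof of Theorem \ref{general}}\label{sec:general}

From now on, let $r=1-\frac1n$. A given site has not been chosen by time $t$ with probability $r^t$. From a fixed starting state, the updated sites might cancel the bias of the sites that were never chosen. The next lemma shows that, in expectation, this cannot happen from every starting state.

\begin{lemma}\label{overlap}
For every Glauber dynamics and every $t\geq1$, there are a state $x\in\Omega$ and a function $f:Q^V\to\mathbb R$ such that
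$$\pi(f)=0,\qquad|\delta(f)|^2\leq2,\qquad P^tf(x)\geq\sqrt\sigma\,r^t .$$
\end{lemma}

\begin{proof}
For $v\in V$ and $c\in Q$, let $g_{v,c}(x)=\mathbf 1\{x(v)=c\}-\pi_v(c)$. Define the centered overlap with $x$ by
$$H_x(y)=\sum_{v,c}g_{v,c}(x)\,g_{v,c}(y).$$
Then $\pi(H_x)=0$ and
$$\sum_x\pi(x)H_x(x)=\sum_{v,c}\|g_{v,c}\|^2_{L^2(\pi)}=\sigma .$$
Some marginal of $\pi$ is not a point mass, so $H_x(x)>0$ for every $x$. Changing $y(v)$ from $c$ to $c'$ changes $H_x(y)$ by $g_{v,c'}(x)-g_{v,c}(x)$. Hence $\delta_v(H_x)^2\leq2\sum_cg_{v,c}(x)^2$, and
\begin{equation}\label{osc}
|\delta(H_x)|^2\leq2H_x(x).
\end{equation}

Fix $g=g_{v,c}$. We have $P_ug=g$ for $u\neq v$, and $\langle g,P_vg\rangle_\pi\geq0$. Therefore $\langle g,Pg\rangle_\pi\geq r\langle g,g\rangle_\pi$. The spectrum of $P$ lies in $[0,1]$, where $s\mapsto s^t$ is convex and increasing. Jensen's inequality for the spectral measure of $g$ gives
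$$\langle g,P^tg\rangle_\pi\geq r^t\langle g,g\rangle_\pi .$$
Summing over $v$ and $c$, and then using the Cauchy--Schwarz inequality, we obtain
$$\sum_x\pi(x)\,(P^tH_x)(x)=\sum_{v,c}\langle g_{v,c},P^tg_{v,c}\rangle_\pi\geq\sigma r^t\geq\sqrt\sigma\,r^t\sum_x\pi(x)\sqrt{H_x(x)} .$$
So some $x\in\Omega$ satisfies $(P^tH_x)(x)\geq\sqrt\sigma\,r^t\sqrt{H_x(x)}$. By \eqref{osc}, the function $f=H_x/\sqrt{H_x(x)}$ has the three required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $T=\tmix$. If $T\geq n\log\sigma$, there is nothing to prove, so assume that $T<n\log\sigma$. Take $x$ and $f$ from Lemma \ref{overlap} with $t=T$, and set
$$m=\sqrt\sigma\,r^T,\qquad w=\frac{2T}{n}\Big(1+\frac{K-1}{n}\Big)^{2T}.$$
Lemma \ref{variance} gives $\Var_x(f(X_T))\leq w$. By \eqref{gamma} we have $\mathcal E(f)\leq1/n$, so Lemma \ref{gap} gives $\Var_\pi(f)\leq2T/n\leq w$. The mean of $f$ is at least $m$ under $P^T(x,\cdot)$ and is zero under $\pi$. Applying Chebyshev's inequality to both measures,
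$$\frac14\geq d(T)\geq\mathbb P_x\Big(f(X_T)\geq\frac m2\Big)-\pi\Big(f\geq\frac m2\Big)\geq1-\frac{8w}{m^2}.$$
Thus $m^2\leq\frac{32}{3}w$. Since $r^{-1}\big(1+\frac{K-1}{n}\big)=1+\frac{K}{n-1}$, this says that
$$\sigma\leq\frac{64}{3}\cdot\frac Tn\Big(1+\frac K{n-1}\Big)^{2T}\leq22\,(\log\sigma)\,e^{2KT/(n-1)} .$$
Taking logarithms proves the theorem.
\end{proof}

\section{A uniform lower bound in relative entropy}\label{sec:entropy}

The influence matrix was used only to bound the variance under $P^T(x,\cdot)$. For relative entropy it is enough to have concentration under $\pi$, which follows from the spectral gap.

\begin{lemma}\label{concentration}
Suppose that $d(T)\leq\frac14$, $\pi(f)=0$ and $|\delta(f)|^2\leq2$. Then every probability measure $\mu$ on $\Omega$ satisfies
$$\mu(f)\leq\sqrt{\frac{2T}{n}}\,\big(\KL(\mu\,|\,\pi)+2\big).$$
\end{lemma}

\begin{proof}
Let $Z(\theta)=\pi(e^{\theta f})$ for $\theta\geq0$. By reversibility, the inequality $1-e^{-s}\leq s$, and \eqref{gamma},
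$$\mathcal E(e^{\theta f/2})=\sum_{x,y:\,f(x)>f(y)}\pi(x)P(x,y)\big(e^{\theta f(x)/2}-e^{\theta f(y)/2}\big)^2\leq\frac{\theta^2}{4}\,\pi\big(e^{\theta f}\,\Gamma f\big)\leq\frac{\theta^2}{2n}Z(\theta).$$
Lemma \ref{gap} then gives
$$Z(\theta)-Z(\theta/2)^2\leq\frac{T\theta^2}{n}Z(\theta).$$
Put $\theta_k=2^{-k}\sqrt{n/(2T)}$, so that $T\theta_k^2/n=\frac124^{-k}$. Since $-\log(1-s)\leq2s$ for $0\leq s\leq\frac12$, we get
$$\log Z(\theta_k)\leq4^{-k}+2\log Z(\theta_{k+1}).$$
Because $\pi(f)=0$, we have $2^k\log Z(\theta_k)\to0$. Iterating gives $\log Z(\theta_0)\leq\sum_{k\geq0}2^{-k}=2$. The lemma now follows from the entropy inequality $\theta_0\mu(f)\leq\KL(\mu\,|\,\pi)+\log Z(\theta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $T=\tent$, which we may assume to be finite. Then $d(T)\leq\frac14$. Take $x$ and $f$ from Lemma \ref{overlap} with $t=T$, and apply Lemma \ref{concentration} to $\mu=P^T(x,\cdot)$. This gives $\sqrt\sigma\,r^T\leq\frac{17}{8}\sqrt{2T/n}$, and hence
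\begin{equation}\label{sigma}
\sigma r^{2T}\leq\frac{10T}{n}.
\end{equation}
We will also use that $r\geq e^{-1/(n-1)}$.

\begin{enumerate}
\item[(a)] We may assume that $T<n\log\sigma$. Then \eqref{sigma} gives $\sigma e^{-2T/(n-1)}\leq10\log\sigma$, which is the claim.

\item[(b)] Let $z(v)$ be a most likely spin under $\pi_v$, and let $h(y)$ be the Hamming distance between $y$ and $z$. Since $\sum_c\pi_v(c)^2\leq\pi_v(z(v))$, we have $\pi(h)\leq\sigma$. By the triangle inequality, some $y\in\Omega$ has $h(y)\geq D/2$.

Start the chain at $y$. Let $N$ be the number of sites where $y$ and $z$ differ and that have not been chosen by time $T$. Then $h(X_T)\geq N$, and $N$ has mean $m=h(y)r^T\geq Dr^T/2$. The indicators that make up $N$ are negatively correlated, because $(1-2/n)^T\leq r^{2T}$. So $\Var(N)\leq m$. The inequalities of Chebyshev and Markov give
$$\frac14\geq d(T)\geq\mathbb P_y\Big(N\geq\frac m2\Big)-\pi\Big(h\geq\frac m2\Big)\geq1-\frac4m-\frac{2\sigma}{m}.$$
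Thus $Dr^T\leq2m\leq11+6\sigma$. Multiplying by $r^{2T}$ and using \eqref{sigma}, we obtain
$$De^{-3T/(n-1)}\leq Dr^{3T}\leq11+\frac{60T}{n}.$$
This proves the claim if $T<n\log D$, and otherwise the claim is immediate. \qedhere
\end{enumerate}
\end{proof}

\section{An exact comparison with independent spins}\label{sec:exact}

Lemma \ref{overlap} used the fact that a function of one spin is fixed by all but one of the updates. We now apply the same observation to functions of several spins. Assume that $\Omega=Q^V$. Let $\mu_1\geq\mu_2\geq\dots\geq\mu_{q^n}$ be the list in which $1-k/n$ appears $\binom nk(q-1)^k$ times, for $0\leq k\leq n$.

\begin{lemma}\label{majorization}
For every $1\leq m\leq q^n$, we have $\lambda_1+\dots+\lambda_m\geq\mu_1+\dots+\mu_m$.
\end{lemma}

\begin{proof}
Fix a spin $0\in Q$. For $a\in Q^V$, let $k(a)$ be the number of sites with $a(v)\neq0$, and let
$$\chi_a(x)=\prod_{v:\,a(v)\neq0}\mathbf 1\{x(v)=a(v)\}.$$
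These functions form a tensor product basis of the functions on $Q^V$. Since $\pi$ has full support, they are a basis of $L^2(\pi)$. List the configurations as $a_1,a_2,\dots$ with $k(a_j)$ nondecreasing, so that $\mu_j=1-k(a_j)/n$.

Let $W$ be the span of $\chi_{a_1},\dots,\chi_{a_m}$, and let $\Pi$ be the orthogonal projection onto $W$ in $L^2(\pi)$. For a site $v$, let $W_v\subseteq W$ be the span of those $\chi_{a_j}$ with $j\leq m$ and $a_j(v)=0$. Functions in $W_v$ do not depend on the spin at $v$, so $P_v$ fixes them. Extend an orthonormal basis of $W_v$ to one of $W$. Since $P_v$ is positive semidefinite, computing the trace in this basis gives $\operatorname{Tr}(\Pi P_v\Pi)\geq\dim W_v$. Averaging over $v$,
$$\operatorname{Tr}(\Pi P\Pi)\geq\frac1n\sum_v\dim W_v=\frac1n\sum_{j=1}^m\big(n-k(a_j)\big)=\sum_{j=1}^m\mu_j .$$
By Ky Fan's maximum principle \cite{F}, the trace of the compression of a self-adjoint operator to an $m$-dimensional subspace is at most the sum of its $m$ largest eigenvalues. This proves the lemma.
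\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\varphi_1=1,\varphi_2,\dots$ be an orthonormal basis of eigenfunctions of $P$. Then
$$\frac{P^t(x,y)}{\pi(y)}-1=\sum_{j\geq2}\lambda_j^t\varphi_j(x)\varphi_j(y).$$
This kernel is positive semidefinite, so its largest absolute value is attained on the diagonal. It follows that
$$d_2(t)^2=\max_x\sum_{j\geq2}\lambda_j^{2t}\varphi_j(x)^2=d_\infty(2t).$$
Averaging the diagonal with respect to $\pi$ also gives $d_\infty(t)\geq\sum_{j\geq2}\lambda_j^t$. By convexity,
$$\sum_j(\lambda_j^t-\mu_j^t)\geq\sum_jt\mu_j^{t-1}(\lambda_j-\mu_j).$$
The coefficients $t\mu_j^{t-1}$ are nonnegative and nonincreasing in $j$. Summation by parts and Lemma \ref{majorization} show that the right-hand side is nonnegative. Since $\lambda_1=\mu_1=1$, we conclude that $d_\infty(t)\geq\sum_{j\geq2}\mu_j^t$, which is the stated bound.

Finally, consider the heat-bath dynamics for the uniform measure. A product of mean-zero functions of $k$ distinct spins is an eigenfunction with eigenvalue $1-k/n$, so $\lambda_j=\mu_j$ for all $j$. By symmetry, the diagonal of the kernel is constant. Both inequalities above are then equalities.
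\end{proof}

\end{document}
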